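# Binary Classification with XOR Queries of Arbitrary Degree: The Sharp Threshold and an Algorithm for Unknown Workers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $m$ binary labels from noisy XOR queries on random subsets. The sharp threshold on the number of queries was known for bounded query degree. For a single growing degree it was known up to a constant factor. We determine the threshold, with a strong converse, for every joint distribution of degree and noise, with arbitrary dependence on $m$. For a single degree it is the larger of the channel-capacity bound and the single-label bound. In general it is given by a variational formula. We also give an algorithm that attains the threshold in $O(m\log m)$ time for degrees $o(\log m)$ without knowing the workers' reliabilities. For bounded degree it tolerates $o(m\log m)$ workers, and this range cannot be enlarged.

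## I. Introduction

An XOR query asks for the parity of a subset of unknown binary labels. Such queries appear as tasks in crowdsourcing, as coded bits in communication, and as hyperedges in clustering. Since one answer concerns many labels, a larger subset size, or *degree*, can reduce the number of queries needed. We ask exactly how large the saving is.

Kim and Chung [1] answered this question for bounded degrees. Suppose that a query has degree $d$ with probability $\Phi_d$ and goes to a uniformly random one of $w$ workers, and that worker $k$ errs with probability $\epsilon_{k,d}$. Their threshold is

$$
\frac{m\log m}{\sum_{k,d}\frac{d\Phi_d}{w}\big(\sqrt{1-\epsilon_{k,d}}-\sqrt{\epsilon_{k,d}}\big)^2}. \tag{1}
$$

They also attained it efficiently with unknown $\epsilon_{k,d}$, given $m$ degree-one queries and $w=o(m/\log\log m)$. Formula (1) cannot hold for all degrees, since it eventually falls below $m$.

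### A. Main Contributions

Theorem 1 gives the sharp threshold $n^*$ with no restriction on degrees or noise. Degrees may be of order $m$ or heavy-tailed. Answers may be perfect or have vanishing bias, and the noise may depend on the degree. Above $n^*$ maximum likelihood succeeds, and below it the success probability of every estimator tends to zero.

For a single degree $1\le d\le m/2$ and error probability $\epsilon$, the theorem gives

$$
n^*\sim\max\left\{\frac{m\log m}{d(\sqrt{1-\epsilon}-\sqrt\epsilon)^2},\ \frac{m}{1-h_2(\epsilon)}\right\}, \tag{2}
$$

where $h_2$ is the binary entropy in bits. For mixed degrees, this two-term formula can fail even in its order of magnitude.

Theorem 2 treats unknown reliabilities. It extends the algorithmic result of [1] from bounded degrees to degrees $o(\log m)$, and it allows perfect, random and adversarial workers. For bounded degrees it needs only $o(m)$ degree-one queries and allows $w=o(m\log m)$. Proposition 1 shows that this condition on $w$ is necessary.

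### B. Related Works

*1) Hypergraph Clustering:* For fixed noise, degree two was settled in [3], [4], and every fixed degree by Ahn, Lee and Suh [2]. For growing degree, [2, Theorem 3] shows that the right side of (2) is necessary. It also shows that $\max\{\tfrac52 m\log m/d,\ 5m\log2\}/(\sqrt{1-\epsilon}-\sqrt\epsilon)^2$ queries suffice. Equation (2) closes this gap. The model of [2] has no repeated subsets, but for fixed noise and $d\ge3$ ours has none either, with high probability. Order-wise bounds for noiseless queries with mixed degrees appear in [5].

*2) Linear Codes:* Random XOR queries form a low-density generator-matrix code. Capacity is achieved when the generator matrix has constant density, and [6] conjectured the same for density $m^{-\gamma}$.

The functional $F$ below is the known replica-symmetric potential of these codes [7], [10]. Coja-Oghlan, Krzakala, Perkins and Zdeborová [8] proved that it gives the limiting entropy per label for fixed degree and noise; see also [9]. We use their theorem. Such limits determine the entropy up to $o(m)$, which does not decide exact recovery. We show that the potential, evaluated at finite $m$ and at height $1/m$, does decide it. Differentiating the entropy is the idea behind area theorems [12], and concentration of the entropy at scale $m$ was studied in [11].

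*3) Constraint Satisfaction:* The problem is also known as planted noisy XOR. For fixed $d\ge3$, known polynomial-time algorithms need about $m^{d/2}$ queries [13], [14]. For this reason our algorithm, like that of [1], starts from a rough estimate.

*4) Crowdsourcing:* Our algorithm follows the plan of [1]: vote, estimate the reliabilities, then vote with weights. Refinement of this kind is standard in community recovery [15]. Our initialization uses increasing degrees in the spirit of LT codes [16].

### C. Organization of the Paper

Section II describes the model, and Section III states the threshold and its consequences. Section IV presents the algorithm, which is analyzed in Section V. Section VI concludes. The appendices prove Theorem 1 and the remaining statements.

### D. Notations

Logarithms are natural. We write $[m]=\{1,\dots,m\}$, $x_S=\prod_{i\in S}x_i$ and $a^+=\max\{a,0\}$. For a measure $\nu$, the integral of $f$ is $\nu[f]$, and its integral over a set $A$ is $\nu[f;A]$. "W.h.p." means with probability tending to one as $m\to\infty$.

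## II. Model

The label vector $\mathbf x$ is uniform on $\{\pm1\}^m$. *Recovery* means producing $\hat{\mathbf x}\in\{\mathbf x,-\mathbf x\}$. The global sign is treated in Remark 1.

### A. Query Design

A *profile* $P=P_m$ is the law of a pair $(\ell,\theta)\in\{1,\dots,m-1\}\times[0,1]$ with $\mathbb E\theta>0$. Each of $n$ independent queries draws $(\ell,\theta)$ from $P$ and then a uniform subset $S$ of size $\ell$. Its *degree* is $d=\min\{\ell,m-\ell\}$, which is the subset size whenever $\ell\le m/2$.

### B. Noise Model

The answer $y$ equals $x_S$ with probability $(1+\theta)/2$ and $-x_S$ otherwise. We call $\theta=1-2\epsilon$ the *bias*. In Section III the decoder sees $(S,\theta,y)$ for each query. The model of [1] is the case $\theta=1-2\epsilon_{k,d}$.

Two functions measure the value of an answer:

$$
b(\theta)=1-\sqrt{1-\theta^2}=(\sqrt{1-\epsilon}-\sqrt\epsilon)^2=\sum_{r\ge1}\beta_r\theta^{2r}, \tag{3}
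$$

$$
C(\theta)=(1-h_2(\epsilon))\log2=\sum_{r\ge1}c_r\theta^{2r}. \tag{4}
$$

Here $\beta_r=\binom{2r}{r}4^{-r}/(2r-1)$ and $c_r=1/(2r(2r-1))$. We have

$$
c_r\le\beta_r,\qquad \sum_r\beta_r=1,\qquad \sum_rc_r=\log2,\qquad \theta^2/2\le C\le b\le\theta^2. \tag{5}
$$

## III. Information-Theoretic Bounds on the Optimal Sample Complexity

Let $\nu$ be a finite measure on pairs $(\ell,\theta)$. Let $u_1,u_2,\dots$ be independent with law $\pi$ on $[0,1]$, and put $q_r=\mathbb Eu_1^{2r}$.

Consider one uniform bit observed through binary symmetric channels with known biases. The channels are indexed by a Poisson process with intensity $d\cdot\nu$. The channel indexed by $(\ell,\theta)$ has bias $\theta u_1\cdots u_{d-1}$, with fresh copies of the $u$'s. Let $V(\nu,\pi)$ be the conditional entropy of the bit. Define

$$
U(\nu,\pi)=\nu\Big[\sum_rc_r\theta^{2r}\big(1-g_d(q_r)\big)\Big],\qquad g_d(q)=q^d+dq^{d-1}(1-q), \tag{6}
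$$

$$
F(\nu)=\sup_\pi\{V(\nu,\pi)-U(\nu,\pi)\},\qquad n^*=m\cdot\min\{\alpha\ge0:\ F(\alpha P)\le1/m\}. \tag{7}
$$

The function $\alpha\mapsto F(\alpha P)$ is nonnegative, nonincreasing and lower semicontinuous. Lemma 5 shows that $n^*$ is finite.

**Theorem 1.** *Let $(P_m)$ be any sequence of profiles, and fix $\eta\in(0,1)$.*

1. *If $n\ge(1+\eta)n^*$, the maximum likelihood estimator achieves recovery w.h.p.*
2. *If $n\le(1-\eta)n^*$, the probability of recovery tends to zero for every estimator.*

*Proof:* See Appendix A. ∎

The threshold can often be written in terms of

$$
n_{\rm cap}=\frac{m\log2}{\mathbb E\,C(\theta)},\qquad n_{\rm loc}=m\max_{1\le R\le m}\frac{\log R}{\mathbb E[b(\theta)\min\{d,R\}]}. \tag{8}
$$

The term with parameter $R$ measures the cost of ruling out errors on about $m/R$ labels.

**Corollary 1.** *For every sequence of profiles, $n^*=\Theta(\max\{n_{\rm cap},n_{\rm loc}\})$, with absolute constants. Moreover, $n^*\sim\max\{n_{\rm cap},n_{\rm loc}\}$ in each of the following cases:*

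*(a) $n_{\rm loc}/n_{\rm cap}\to\infty$;*

*(b) $\mathbb E[b;d\le D]/\mathbb Eb\to0$ for every fixed $D$.*

**Corollary 2.** *If all queries have the same degree $d=d_m$, then*

$$
n^*\sim\max\Big\{\frac{m\log m}{d\,\mathbb Eb},\ \frac{m\log 2}{\mathbb EC}\Big\}.
$$

*If the largest degree is $o(\log m)$, then $n^*\sim m\log m/\mathbb E[db]$, which is (1).*

*Proof:* Both corollaries are proved in Appendix C. ∎

**Remark 1** (The global sign). The Bhattacharyya coefficient between the laws of the data under $\mathbf x$ and $-\mathbf x$ is $(1-\mathbb E[b;\ell\text{ odd}])^n$. Hence, for $n\ge(1+\eta)n^*$, the vector $\mathbf x$ itself can be found w.h.p. if and only if $n\,\mathbb E[b;\ell\text{ odd}]\to\infty$.

**Remark 2** (Degree needed for capacity). For a fixed channel, queries of degree $d$ achieve capacity exactly when $d\ge(1-o(1))(C/b)\log_2m$. Case (b) of Corollary 1 also covers generator matrices with independent Bernoulli$(m^{-\gamma})$ entries, $0<\gamma<1$. There $n_{\rm loc}\le n_{\rm cap}$ for large $m$, which gives the statement conjectured in [6].

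**Remark 3** (Intermediate scales). Fix the bias and $\beta\in(0,1)$. Let a fraction $m^{-\beta}$ of the queries have degree $\lfloor m/2\rfloor$, and let the rest have degree one. The maximum in (8) is attained at $R=m^{\beta+o(1)}$, and $n^*\sim\beta m\log m/b$. Inserting the mean degree into (2) would give only $\Theta(m)$.

**Remark 4** (Need for the potential). Suppose that the answers are perfect and that the degree is $1$ or $\lfloor\sqrt m\rfloor$ with equal probability. Then $\max\{n_{\rm cap},n_{\rm loc}\}=m$. However, $n^*/m\to\alpha_0\approx1.134$, where $\alpha_0/2=e^{-\alpha_0/2}$ (Appendix C).

## IV. An Efficient Algorithm Achieving the Optimal Sample Complexity

We now use the worker model of [1], with degrees at most $D$. The decoder sees which worker answered each query, but does not know the biases $\theta_{k,d}=1-2\epsilon_{k,d}\in[-1,1]$. For a constant $\theta_0>0$, we assume

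$$
D=o(\log m),\qquad wD^2=o(m\log m),\qquad \frac1w\sum_k\theta_{k,d}\ge\theta_0\quad\text{for all }d\le D. \tag{9}
$$

If the biases were known, the decoder could invert the answers with negative bias. By Corollary 2, the threshold would then be $n^*\sim m\log m/\mathbb E[db]$.

### A. Three-Phase Inference Algorithm

**Algorithm 1.** The inputs are an initial estimate $\mathbf z\in\{\pm1\}^m$ and constants $\xi,\kappa>0$. Split the queries into sets $A_1,A_2$ of size $\lfloor\xi n\rfloor$ each, and the remainder $A_3$. Set $\operatorname{sign}(0)=1$.

- **Phase 1 (Majority vote).** Put $x'_i=\operatorname{sign}\sum_{j\in A_1:\,i\in S_j}y_jz_{S_j\setminus i}$.
- **Phase 2 (Reliabilities).** Let $\tilde\theta_{k,d}$ be the average of $y_jx'_{S_j}$ over the degree-$d$ queries of worker $k$ in $A_2$, or $0$ if there are none. Clip it to $[-1+\kappa,1-\kappa]$ to obtain $\hat\theta_{k,d}$.
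- **Phase 3 (Weighted vote).** Output $\hat x_i=\operatorname{sign}\sum_{j\in A_3:\,i\in S_j}\operatorname{artanh}(\hat\theta_{k(j),d(j)})\,y_jx'_{S_j\setminus i}$.

The expected running time is $O(n\,\mathbb Ed)$, which is $O(m\log m)$ when $n=O(n^*)$.

### B. Theoretical Performance Guarantee

**Theorem 2.** *Assume (9), fix $\eta>0$, and let $n\ge(1+\eta)m\log m/\mathbb E[db]$.*

*(a) Let $\mathbf z$ be independent of the $n$ queries given $\mathbf x$. Suppose that $\frac1m\sum_iz_ix_i\ge\rho>0$ w.h.p., where*

$$
\rho^{2(D-1)}\log m/\log(2D)\to\infty. \tag{10}
$$

*If $\xi$ and $\kappa$ are small enough in terms of $\eta$ and $\theta_0$, then Algorithm 1 outputs $\mathbf x$ w.h.p.*

*(b) Such a $\mathbf z$ can be computed from $O(m)=o(n^*)$ additional non-adaptive queries. If $D$ is bounded, $\lceil m(\log m)^{-1/(2D)}\rceil$ degree-one queries suffice.*

*Proof:* See Section V. ∎

**Proposition 1.** *Fix $D$, $\Phi$ and $c>0$, and let $w\ge cm\log m$. Let the biases $\theta_{k,d}=\theta_k$ be hidden, independent and uniform on $\{1/4,3/4\}$. There is $\eta>0$ such that every estimator fails w.h.p. with $n=(1+\eta)n^*$ queries, where $n^*$ is the threshold for known biases. This remains true if $o(n)$ further random queries of degree at most $D$ are supplied.*

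*Proof:* See Appendix C. ∎

## V. Proof of Theorem 2: Analysis of Algorithm 1

Conditionally on the earlier phases, the queries of each phase are independent. No analysis of cycles is therefore needed. Put $\bar d=\mathbb Ed$. By (5), (9) and Jensen's inequality, $\theta_0^2\bar d/2\le\mathbb E[db]\le\bar d$. In particular, $n\bar d\ge m\log m$.

Suppose that each of $N$ independent queries contains $i$ with probability $p$, and then casts a vote for $x_i$ with bias at least $a\in(0,1)$. The Chernoff bound gives

$$
\mathbb P(\text{the majority is wrong or tied})\le(1-p\,b(a))^N\le e^{-Npa^2/2}. \tag{11}
$$

### A. Phase 1

Condition on $\mathbf z$. For a degree-$d$ query containing $i$, the other labels can be coupled with $d-1$ independent uniform labels, except with probability $D^2/m$. By (10), the vote has bias at least

$$
\theta_0(\rho^{D-1}-2D^2/m)\ge\theta_0\rho^{D-1}/2.
$$

By (11) with $p=\bar d/m$, the fraction $\delta$ of errors in $\mathbf x'$ has expectation at most $\exp(-\xi\theta_0^2\rho^{2(D-1)}\log m/16)$. This is $o(1/D)$. We may therefore condition on an $\mathbf x'$ with $D\delta=o(1)$.

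### B. Phase 2

A query meets a wrong label with probability at most $D\delta$. Thus each summand of $\tilde\theta_{k,d}$ has mean within $2D\delta$ of $\theta_{k,d}$. The number $N$ of summands is binomial with mean $|A_2|\Phi_d/w$, so

$$
\mathbb E|\tilde\theta_{k,d}-\theta_{k,d}|\le2D\delta+\mathbb E\sqrt{\tfrac2{N+1}}\le2D\delta+\sqrt{\tfrac{2w}{|A_2|\Phi_d}}.
$$

By Cauchy–Schwarz, $\sum_dd\sqrt{\Phi_d}\le D\sqrt{\bar d}$. Hence

$$
\mathbb E\sum_{k,d}\frac{d\Phi_d}{w\bar d}|\tilde\theta_{k,d}-\theta_{k,d}|\le2D\delta+\sqrt{\frac{2wD^2}{|A_2|\bar d}}=o(1). \tag{12}
$$

By Markov's inequality, we may condition on the sum in (12) being $o(1)$.

### C. Phase 3

For $t'\in[-1,1]$, let $\hat t$ be its clipped value, and put

$$
G(t,t')=1-\frac{1-t\hat t}{\sqrt{1-\hat t^2}}.
$$

A sign $X$ with mean $t$ satisfies $\mathbb Ee^{-X\operatorname{artanh}\hat t}=1-G(t,t')$. For fixed $\kappa$, the function $G$ is Lipschitz on $[-1,1]^2$, and $G(\theta,\theta)\ge b(\theta)-\sqrt{2\kappa}$.

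A vote of worker $k$ at degree $d$ has bias within $2D\delta$ of $\theta_{k,d}$. The Chernoff bound and (12) give, uniformly in $i$,

$$
\mathbb P(\hat x_i\ne x_i)\le\exp\Big(-\frac{|A_3|}m\big(\mathbb E[db]-(\sqrt{2\kappa}+o(1))\bar d\big)\Big)\le m^{-1-\eta/2},
$$

provided that $\xi$ and $\kappa$ are small. A union bound proves (a).

### D. The Initial Estimate

For each power of two $d=1,2,4,\dots\le D$, ask $N_d=\lceil8\theta_0^{-2}(m/d)\log(32d)\rceil$ random queries of degree $d$. Their total number is $O(m)$. Process the degrees in increasing order, each time applying Phase 1 to the previous estimate. Degree one needs no previous estimate.

If the previous error fraction is at most $1/(8d)$, the votes have bias at least $\theta_0/2$. By (11), the new error fraction has expectation at most $1/(32d)$. Replacing one query changes at most $2d$ output labels. By the bounded differences inequality, the new fraction is at most $1/(16d)$, except with probability $\exp(-m^{1-o(1)})$.

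By induction the final error fraction is at most $1/(8D)$ w.h.p. Thus (10) holds with $\rho=1-1/(4D)$.

For bounded $D$, we may instead query $\lceil m(\log m)^{-1/(2D)}\rceil$ distinct labels once each and guess the others at random. Hoeffding's inequality gives $\rho=\frac12\theta_0(\log m)^{-1/(2D)}$, which satisfies (10). ∎

## VI. Conclusions

We have determined the recovery threshold for random XOR queries with known noise, for all distributions of degree and noise. For degrees $o(\log m)$ and under (9), it is attained efficiently without knowledge of the noise. Our results do not give an efficient or noise-oblivious decoder for larger degrees. They also leave open the value of the threshold for unknown biases when each worker answers only a bounded number of queries.

## Appendix A: Proof of Theorem 1

### A. Preliminary Lemmas

In the *$\nu$-model*, the pairs $(\ell,\theta)$ form a Poisson process with intensity $m\nu$. Subsets and answers are drawn as before. Let $Y$ denote all the data and $\langle\cdot\rangle$ the posterior mean. Put

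$$
J=-\log\mathbb P(\mathbf x\mid Y),\qquad H(\nu)=\mathbb EJ,\qquad \Lambda_\nu(R)=\nu[b\min\{d,R\}].
$$

Given the bit $x_{[m]}$, a query on $S$ is equivalent to a query on its complement. Replacing every size $\ell$ by the degree $d$ therefore changes $H(\nu)$ by at most $\log2$.

One additional query lowers the entropy by

$$
I=\mathbb E\big[C(\theta)-C(\theta\langle x_S\rangle)\big]=\sum_rc_r\theta^{2r}\big(1-\mathbb E\langle x_S\rangle^{2r}\big)\le C(\theta), \tag{13}
$$

where the expectation includes the choice of $S$. Differentiating a Poisson expectation with respect to its intensity [17, Ch. 19] gives

$$
\tfrac{\partial}{\partial t}H(\nu+t\nu')=-m\,\nu'[I]. \tag{14}
$$

Here $I$ is evaluated in the $(\nu+t\nu')$-model, and $\nu'$ may be signed.

The same formula applies to a single bit observed through a Poisson family of channels. If the biases $t$ have intensity $\varrho$ or $\varrho'$, the two conditional entropies differ by at most

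$$
\sum_rc_r\big|\varrho[t^{2r}]-\varrho'[t^{2r}]\big|. \tag{15}
$$

For the family defining $V(\nu,\pi)$, we have $\varrho[t^{2r}]=\nu[d\theta^{2r}q_r^{d-1}]$.

**Lemma 1.** *Let a uniform bit be observed through a Poisson family of channels with finite bias intensity $\varrho$, and put $\lambda=\varrho[b]$. Its conditional entropy lies between $\frac12e^{-\lambda-\sqrt{2\lambda}}$ and $e^{-\lambda}$.*

*Proof:* A bit with posterior bias $u$ has entropy $\sum_rc_r(1-u^{2r})$. By (5), this lies between $(1-u^2)/2$ and $\sqrt{1-u^2}$. If $L$ is the log-likelihood ratio in favor of the true bit, then $\sqrt{1-u^2}=\operatorname{sech}(L/2)$.

For even $f$ vanishing at infinity, symmetry gives $\mathbb Ef(L)=\mathbb E[f(L)e^{-L/2}\cosh(L/2)]$. Hence $\mathbb E\operatorname{sech}(L/2)=\mathbb Ee^{-L/2}=e^{-\lambda}$, which proves the upper bound. Similarly,

$$
\mathbb E\operatorname{sech}^2(L/2)=e^{-\lambda}\,\tilde{\mathbb E}\operatorname{sech}(L/2),
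$$

where $\tilde{\mathbb E}$ refers to the law tilted by $e^{-L/2}$.

Under that law, $L$ is a compound Poisson sum of symmetric jumps $\pm2\operatorname{artanh}t$, with intensity $\sqrt{1-t^2}\,\varrho$. For $t=\tanh v$, we have $b(t)=(\cosh v-1)\operatorname{sech}v\ge\frac12v^2\sqrt{1-t^2}$. Thus $\tilde{\mathbb E}L^2\le8\lambda$. By Jensen's inequality, $\tilde{\mathbb E}\operatorname{sech}(L/2)\ge e^{-\tilde{\mathbb E}|L|/2}\ge e^{-\sqrt{2\lambda}}$. ∎

**Lemma 2.** *Let $m\ge4$, and let $\mathbf v\in\{\pm1\}^m$ have $s$ negative entries. A random query set $S$ of degree $d$ satisfies*

$$
|\mathbb Ev_S|\le\frac1{1+\mu},\qquad\mu=\frac{2ds(m-s)}{m^2}.
$$

*Proof:* We may assume $0<s<m$ and, by taking complements, $|S|=d$. Generate $S$ by drawing $d$ random disjoint pairs and choosing one element of each. Let $X$ count the pairs on which $\mathbf v$ is not constant. If $X\ge1$, then $v_S$ is uniform given the pairs. Hence $|\mathbb Ev_S|\le\mathbb P(X=0)$.

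We have $\mathbb EX=2ds(m-s)/(m(m-1))\ge\mu$. Using $s(m-s)\le m^2/4$ and $d\le m/2$,

$$
\frac{\mathbb EX(X-1)}{(\mathbb EX)^2}=\frac{d-1}d\cdot\frac{(s-1)(m-s-1)}{s(m-s)}\cdot\frac{m(m-1)}{(m-2)(m-3)}\le\frac{(m-2)^2(m-1)}{m^2(m-3)}\le1.
$$

The second moment inequality now gives $\mathbb P(X=0)\le1/(1+\mathbb EX)$. ∎

**Lemma 3.** *If $\nu[b]\le\sqrt m$ and $m$ is large, then $\operatorname{Var}J\le(2+2\log m)\,m\nu[I]+1$.*

*Proof:* By symmetry, the law of $J$ given $\mathbf x$ does not depend on $\mathbf x$. Given $\mathbf x$, the variable $J$ is a function of a Poisson process of answered queries. Adding one query decreases $J$ by

$$
\iota=\log\frac{1+\theta x_Sy}{1+\theta\langle x_S\rangle y}.
$$

The Poisson Poincaré inequality [17, Ch. 18] bounds the variance by the integrated mean square of this increment. That is, $\operatorname{Var}J\le m\nu[\mathbb E\iota^2]$.

Put $A=2\log m$. For $\iota\le A$, we have $\iota^2\le(2+A)(\iota-1+e^{-\iota})$, and the right side is always nonnegative. Since $\mathbb E\iota=I$ and $\mathbb Ee^{-\iota}\le1$, it follows that $\mathbb E[\iota^2;\iota\le A]\le(2+A)I$.

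If $\theta\le1/2$, then $\iota\le\log3<A$. Otherwise $8b(\theta)\ge1$. In all cases $\iota\le-\log\mathbb P(x_S\mid Y)$, so $\mathbb P(\iota>t)\le2e^{-t}$. Consequently,

$$
m\nu\big[\mathbb E[\iota^2;\iota>A]\big]\le16m\,\nu[b]\,(A^2+2A+2)e^{-A}=o(1).\qquad∎
$$

**Lemma 4.** *We always have $F(\nu)\ge\log2-\nu[C]$. For each $\gamma\in(0,1)$ there is $R_0(\gamma)>1$ with the following property. If $R\ge R_0(\gamma)$ and $\Lambda_\nu(R)\le(1-\gamma)\log R$, then*

$$
F(\nu)\ge R^{\gamma/2-1},\qquad H(\nu)\ge mR^{\gamma/2-1}-\log2.
$$

*Proof:* For the first claim, take $u\equiv0$. Then $V\ge\log2-\nu[C;d=1]$ and $U=\nu[C;d\ge2]$.

Now write $\Lambda=\Lambda_\nu(R)$ and $B=\frac12e^{-\Lambda-\sqrt{2\Lambda}}-\Lambda/R$. The hypothesis gives $B\ge R^{\gamma/2-1}$ for large $R$.

Let $u=0$ with probability $1/R$, and $u=1$ otherwise. The parameter in Lemma 1 is then $\nu[bd(1-1/R)^{d-1}]\le\Lambda$. Also,

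$$
U=\nu\big[C\cdot\mathbb P(\mathrm{Bin}(d,1/R)\ge2)\big]\le\Lambda/R.
$$

Thus $F(\nu)\ge B$.

For the entropy, replace sizes by degrees, and let $Y'$ consist of the queries with $d\le R$. The other queries lower the entropy by at most $m\nu[C;d>R]\le m\Lambda/R$. The chain rule gives

$$
H(\mathbf x\mid Y')\ge\sum_iH(x_i\mid\mathbf x_{-i},Y').
$$

Lemma 1 applies to each summand with $\lambda=\nu[bd;d\le R]\le\Lambda$. Hence $H(\nu)\ge mB-\log2$. ∎

Write $\alpha^*=n^*/m$ and $\nu^*=\alpha^*P$. Since $F(\nu^*)\le1/m$, Lemma 4 gives

$$
\nu^*[C]\ge\log2-1/m,\qquad \Lambda_{\nu^*}(R)>(1-\gamma)\log R\quad\text{for }R_0(\gamma)\le R\le m. \tag{16}
$$

In particular, $n^*\ge m\nu^*[b]\ge m/2$ for large $m$.

The next lemma goes in the opposite direction. It applies to every $\pi$, and it is the reason why the height $1/m$ in (7) is correct.

**Lemma 5.** *For each $\gamma\in(0,1)$ there is $K_\gamma$ with the following property. If $F(\nu)>1/m$, then some $R\in[1,m]$ satisfies*

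$$
\nu[b]\le\Lambda_\nu(R)\le(1+\gamma)\log R+K_\gamma,\qquad F((1-\gamma)\nu)\ge\gamma/R.
$$

*Proof:* Choose $\pi$ with $V-U>1/m$, and put $R=1/V$. Scaling $\nu$ down increases $V$ and scales $U$. Therefore $F((1-\gamma)\nu)\ge V-(1-\gamma)U\ge\gamma/R$.

Put $\delta=1-q_1$ and $\kappa=\gamma/(1+\gamma)$. Call a degree *small* if $(d-1)\delta\le\kappa^2$, and *large* otherwise. Chebyshev's sum inequality applied to (3) gives $b(\theta t)\ge b(\theta)b(t)$ for $t\in[0,1]$. For small $d$, it follows that

$$
\mathbb E\,b(\theta u_1\cdots u_{d-1})\ge b(\theta)\Big(1-\sqrt{1-q_1^{d-1}}\Big)\ge(1-\kappa)b(\theta).
$$

The upper bound in Lemma 1 then yields $\nu[bd;\text{small}]\le(1+\gamma)\log R$.

A large degree has $d\ge2$ and $d\delta>\kappa^2$. Splitting $d$ trials into two groups of size at least $d/3$ shows that

$$
1-g_d(q_1)=\mathbb P(\mathrm{Bin}(d,\delta)\ge2)\ge(1-e^{-\kappa^2/3})^2=:c.
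$$

The term $r=1$ of (6) gives $\frac c2\nu[b;\text{large}]\le U<1/R$. Adding the two bounds proves the lemma with $K_\gamma=2/c$. ∎

**Lemma 6.** *For every fixed $K$, we have $\sup_{\nu[b]\le K}|H(\nu)/m-F(\nu)|\to0$ as $m\to\infty$.*

*Proof:* See Appendix B. ∎

### B. Proof of Achievability

Take two independent Poisson batches $Y_1,Y_2$ with measures $\nu^*$ and $\frac\eta2\nu^*$, and put $\nu=(1+\frac\eta2)\nu^*$. Together they contain at most $n$ queries w.h.p., so it suffices to work with them.

Let $\mathbf x'$ be at Hamming distance $s$ from $\{\mathbf x,-\mathbf x\}$. By Lemma 2, a query distinguishes $\mathbf x'$ from $\mathbf x$ with probability at least $\mu/(2+2\mu)$. In any $\nu'$-model, the Bhattacharyya bound therefore gives

$$
\mathbb P(\mathbf x'\text{ is at least as likely as }\mathbf x)\le\exp\Big(-m\nu'\Big[\frac{b\mu}{2+2\mu}\Big]\Big). \tag{17}
$$

For a small constant $\delta\le1/2$, call $\mathbf x'$ *near* $\mathbf x$ if $1\le s\le\delta m$, and *far* if $s>\delta m$. Both relations are symmetric.

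*Near vectors.* By (16) with $\gamma=\eta/8$, we have $\Lambda_\nu(R)\ge(1+\eta/4)\log R$ for $R_0\le R\le m$. Put $\kappa=\eta/32$ and $R=\kappa m/s$. If $\delta$ is small, then $R_0\le R\le m$. Moreover,

$$
\frac\mu{2+2\mu}\ge\frac{1-\delta}{1+2\kappa}\cdot\frac sm\min\{d,R\}.
$$

For small $\delta$, the exponent in (17) with $\nu'=\nu$ is thus at least $(1+\eta/8)s\log(em/s)$. There are at most $2(em/s)^s$ vectors at distance $s$, and

$$
2\sum_{1\le s\le\delta m}(em/s)^{-\eta s/8}\to0
$$

by dominated convergence. Hence, w.h.p., $\mathbf x$ is strictly more likely than every near vector on the full data.

*Far vectors.* Put $T=\delta\eta m\nu^*[b]/16$, which is $\Omega(m)$ by (16). Consider the list

$$
\mathcal L=\{\mathbf x':\mathbb P(\mathbf x'\mid Y_1)\ge e^{-T}\},
$$

which has at most $e^T$ elements. By Markov's inequality, $\mathbb P(\mathbf x\notin\mathcal L)\le H(\nu^*)/T$. This ratio tends to zero. Along subsequences with $\nu^*[b]\to\infty$, this follows from $H\le m\log2$. Along subsequences with $\nu^*[b]$ bounded, it follows from Lemma 6 and $F(\nu^*)\le1/m$.

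A far vector has $\mu\ge\delta$, so (17) for the batch $Y_2$ is at most $e^{-2T}$. Since $\mathcal L$ does not depend on $Y_2$, w.h.p. $\mathbf x$ is strictly more likely on $Y_2$ than every far member of $\mathcal L$.

*The estimator.* Output a member of $\mathcal L$ that beats all its near vectors on the full data, and all its far vectors in $\mathcal L$ on $Y_2$. W.h.p. $\mathbf x$ qualifies, and then no vector other than $\pm\mathbf x$ can qualify.

It follows that, given all $n$ queries, the pair $\{\mathbf x,-\mathbf x\}$ has posterior mass above $2/3$ w.h.p. On that event the maximum likelihood estimate belongs to this pair. ∎

### C. Proof of Converse

Put $\gamma=\eta/8$ and $\nu=(1-\gamma)\nu^*$, so that $F(\nu)>1/m$. Let $R$ be given by Lemma 5, and put $\nu'=(1-2\gamma)\nu$. Then $\nu'[b]=O(\log m)$ and

$$
\Lambda_{\nu'}(R)\le(1-\gamma)\log R+K_\gamma.
$$

If $R$ exceeds a suitable constant $R_1(\gamma)$, Lemma 4 applies with $\gamma/2$. It gives $H(\nu')\ge m^{\gamma/4}-\log2$.

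If $R\le R_1$, then $\nu'[b]$ is bounded and $F(\nu')\ge\gamma/R_1$. Lemma 6 gives $H(\nu')=\Omega(m)$. In both cases, $H(\nu')\ge m^{\gamma/5}$ for large $m$.

We now turn this entropy bound into failure w.h.p. On $[1-\gamma,1]$, the function $f(t)=H(t\nu')$ takes values in $[m^{\gamma/5},m]$. By the mean value theorem applied to $\log f$, some $t$ in this interval satisfies $-f'(t)\le f(t)\log m/\gamma$. In the $t\nu'$-model, (14) and Lemma 3 give

$$
\operatorname{Var}J=O(f(t)\log^2m)=o(f(t)^2).
$$

Thus $J\ge f(t)/2$ w.h.p., and every estimator satisfies

$$
\mathbb P(\hat{\mathbf x}=\pm\mathbf x)\le\mathbb P(J<f(t)/2)+2e^{-f(t)/2}\to0.
$$

The expected number of queries in this model is at least $(1-4\gamma)n^*=(1-\eta/2)n^*$. It therefore contains at least $n$ queries w.h.p., and recovery from $n$ queries fails as well. ∎

## Appendix B: Proof of Lemma 6

We may replace sizes by degrees throughout.

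### A. Bounded Degrees

We use the following special case of [8, Theorem 2.2]. Let $D\ge2$, and let $\psi:\{\pm1\}^D\to(0,2)$ be a random function with finitely many possible values and $\mathbb E\psi\equiv1$. This makes conditions SYM and BAL of [8] automatic. Extend $\psi$ multilinearly to $[-1,1]^D$.

Suppose that $\mathrm{Poisson}(\alpha m)$ independent constraints are observed. Each consists of a uniform tuple in $[m]^D$ and a function, drawn from the law of $\psi$ reweighted by its value on the labels of that tuple.

Let $\mathbf a,\mathbf a'$ be independent vectors whose coordinates are i.i.d. from two arbitrary mean-zero laws on $[-1,1]$. Let $\mathbf a^{[i]}$ be $\mathbf a'$ with its $i$th coordinate replaced by $a_i$. Condition POS requires that, for all integers $l\ge2$,

$$
\mathbb E\Big[(1-\psi(\mathbf a))^l+(D-1)(1-\psi(\mathbf a'))^l-\sum_i(1-\psi(\mathbf a^{[i]}))^l\Big]\ge0. \tag{18}
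$$

Under this condition, the conditional entropy of $\mathbf x$ divided by $m$ converges to

$$
\sup\ \mathbb E\Big[\tfrac12\varphi\Big(\sum_{\sigma=\pm1}\prod_{j\le N}f_j(\sigma)\Big)-\alpha(D-1)\varphi(\psi(\mathbf a))-\alpha\varphi(\psi(\boldsymbol\tau))\Big]. \tag{19}
$$

Here $\varphi(z)=z\log z$, $N\sim\mathrm{Poisson}(\alpha D)$, and $\boldsymbol\tau$ is uniform on $\{\pm1\}^D$. The $f_j(\sigma)$ are independent copies of $\psi(\mathbf a)$ with one uniformly chosen coordinate replaced by $\sigma$. The supremum is over the mean-zero law of the coordinates of $\mathbf a$.

Now let $\nu$ be fixed and finitely supported on $[D]\times(0,1)$, with total mass $\alpha$. Take

$$
\psi(\mathbf a)=1+\zeta\theta a_1\cdots a_d,
$$

where $(d,\theta)\sim\nu/\alpha$ and $\zeta$ is a uniform sign. This is the $\nu$-model, apart from an expected $O(1)$ queries with repeated indices. These change the entropy by $O(1)$.

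The left side of (18) vanishes for odd $l$. For even $l$, it is an average of $\theta^l(q^d-dqq'^{d-1}+(d-1)q'^d)$, where $q,q'\ge0$ are the $l$th moments of the two laws. This is nonnegative by convexity.

To evaluate (19), let $\pi$ be the law of $|a_1|$, and note that $\mathbb E_\zeta\varphi(1+\zeta t)=C(|t|)$. In the first term, write

$$
\log\sum_{\sigma'}\prod_jf_j(\sigma')=\sum_j\log f_j(\sigma)-\log p(\sigma),
$$

where $p(\sigma)\propto\prod_jf_j(\sigma)$ is the posterior law of $\sigma$. The first term then equals

$$
V(\nu,\pi)+\nu\big[d\,\mathbb EC(\theta u_1\cdots u_{d-1})+(D-d)\,\mathbb EC(\theta u_1\cdots u_d)\big].
$$

Subtracting the other two terms and expanding by (4) leaves $V(\nu,\pi)-U(\nu,\pi)$. Thus $H(\nu)/m\to F(\nu)$.

This convergence is uniform over all $\nu$ with degrees at most $D$ and $\nu[b]\le K$. To see this, put $M_{d,r}(\nu)=\nu[\theta^{2r};\text{degree}=d]$ and

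$$
\Delta(\nu,\nu')=\sum_{d\le D}\sum_rc_r|M_{d,r}(\nu)-M_{d,r}(\nu')|.
$$

By (14) and (15), $H/m$ is $1$-Lipschitz and $F$ is $(D+1)$-Lipschitz with respect to $\Delta$. Since $0\le M_{d,r}\le2K$ and $\sum_rc_r<\infty$, the family is totally bounded. Each member can be approximated by measures finitely supported on $[D]\times(0,1)$. A finite net of such measures proves uniformity.

### B. Large Degrees in the Potential

Fix $\gamma\in(0,1)$ and let $\nu[b]\le K$. Split $\nu=\nu_0+\nu_1$ into degrees at most $D$ and degrees above $D$, and put $c=\nu_1[C]$. We show that, if $D$ is large enough in terms of $\gamma$ and $K$ only,

$$
\big|F(\nu)-(F(\nu_0)-c)^+\big|\le3\gamma. \tag{20}
$$

Let $\pi^\tau$ be obtained from $\pi$ by replacing $u$ with $0$ with probability $\tau$. Let $F_\tau\le F$ be the supremum in (7) restricted to laws of this form. Passing from $\pi$ to $\pi^\tau$ erases observations, so it does not decrease $V$. We now bound its effect on $U$.

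Write $g_d(q)=q^{d-1}(1+v)$ with $v=(d-1)(1-q)$. Then

$$
g_d((1-\tau)q)\ge(1-\tau)^{d-1}g_d(q),\qquad g_d(q)^2\le q^{d-1}e^{-v}(1+v)^2\le2q^{d-1}.
$$

Consequently,

$$
g_d(q)-g_d((1-\tau)q)\le\sqrt{d\tau}\,g_d(q)\le\sqrt\tau\,(1+dq^{d-1}).
$$

By (5) and Lemma 1, $\sum_rc_r\nu[d\theta^{2r}q_r^{d-1}]\le\log(1/V(\nu,\pi))$. Therefore

$$
U(\nu,\pi^\tau)-U(\nu,\pi)\le\sqrt\tau\,\big(K+\log(1/V(\nu,\pi))\big).
$$

Choose $\tau\in(0,1)$ with $\sqrt\tau(K+\log(1/\gamma))\le\gamma$. If $F(\nu)>\gamma$, then nearly optimal laws have $V>\gamma$, so $F_\tau(\nu)\ge F(\nu)-\gamma$. In all cases, then, $|F(\nu)-F_\tau(\nu)^+|\le\gamma$. The same holds for $\nu_0$.

Next take $D$ so large that $K\sup_{d>D}d(1-\tau)^{d-1}\le\gamma$. Every moment $q_r$ of $\pi^\tau$ is at most $1-\tau$. By (15) and the inequality $g_d(q)\le dq^{d-1}$,

$$
0\le V(\nu_0,\pi^\tau)-V(\nu,\pi^\tau)\le\gamma,\qquad0\le c-U(\nu_1,\pi^\tau)\le\gamma.
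$$

Thus $|F_\tau(\nu)-F_\tau(\nu_0)+c|\le\gamma$. Taking positive parts proves (20).

### C. Large Degrees in the Entropy

By (14), $H(\nu)\ge(H(\nu_0)-mc)^+$. For a matching upper bound, we may suppose that $H(\nu)\ge\gamma m$.

In every $(\nu_0+t\nu_1)$-model with $0\le t\le1$, the entropy is then at least $\gamma m$. Lemma 3 gives $\operatorname{Var}J=O(m\log m)$. Hence $\mathbb P(J<\gamma m/2)=o(1)$, uniformly in $t$ and $\nu$.

Choose $\delta\in(0,1/2)$, depending only on $\gamma$, so that for large $m$ at most $e^{\gamma m/4}$ vectors lie within distance $\delta m$ of $\{\mathbf x,-\mathbf x\}$. Let $\mathbf x'$ be a sample from the posterior. The probability that $\mathbf x'$ is one of these vectors is at most

$$
\mathbb P(J<\gamma m/2)+e^{\gamma m/4}e^{-\gamma m/2}=o(1).
$$

For a fresh query of degree $d>D$, Lemma 2 therefore gives

$$
\mathbb E\langle x_S\rangle^{2r}\le\mathbb E\langle x_S\rangle^2=\mathbb E[x_Sx'_S]\le\frac1{\delta D}+o(1).
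$$

Enlarge $D$ so that $K/(\delta D)\le\gamma$. Integrating (14) gives $H(\nu)\le H(\nu_0)-mc+(\gamma+o(1))m$. In all cases, we conclude that

$$
\big|H(\nu)/m-(H(\nu_0)/m-c)^+\big|\le\gamma+o(1).
$$

Together with (20) and the bounded-degree case, this gives $|H(\nu)/m-F(\nu)|\le4\gamma+o(1)$ uniformly. Since $\gamma$ is arbitrary, Lemma 6 follows. ∎

## Appendix C: Proofs of the Remaining Statements

### A. Proof of Corollary 1

Write $\alpha_{\rm cap}=n_{\rm cap}/m$ and $\alpha_{\rm loc}=n_{\rm loc}/m$, and let $\bar\alpha$ be their maximum. Let $R_m$ attain the maximum in (8). Then

$$
\log2\le\alpha_{\rm cap}\mathbb Eb\le2\log2,\qquad\alpha_{\rm loc}\mathbb Eb\le\log R_m.
$$

*Lower bounds.* By (16), $\alpha^*\ge(1-o(1))\alpha_{\rm cap}$. Also, $\alpha^*\ge(1-\gamma)\alpha_{\rm loc}$ whenever $R_m\ge R_0(\gamma)$. If $R_m<R_0(1/2)$, then $\alpha_{\rm loc}=O(\alpha_{\rm cap})$. Thus $\alpha^*=\Omega(\bar\alpha)$.

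In case (a), $R_m\to\infty$. In case (b), along any subsequence with $R_m$ bounded, $\alpha_{\rm loc}\le(1+o(1))/(e\,\mathbb Eb)<\alpha_{\rm cap}$. In both cases $\alpha^*\ge(1-o(1))\bar\alpha$.

*Upper bounds.* For $\nu=A\bar\alpha P$, we have $\Lambda_\nu(R)\ge A\max\{\log R,\log2\}$ on $[1,m]$. If $A$ is a large absolute constant, Lemma 5 rules out $F(\nu)>1/m$. Thus $\alpha^*=O(\bar\alpha)$.

Now take $A=1+2\gamma$ with $0<\gamma<1/2$, and suppose that $F(\nu)>1/m$ along a subsequence. The $R$ of Lemma 5 must then be bounded. So $\nu[b]$ is bounded, and $F((1-\gamma)\nu)$ is bounded away from zero.

The first conclusion is impossible in case (a). In case (b), for every fixed $D$ and large $m$,

$$
(1-\gamma)\nu[C;d>D]\ge(1-\gamma)(1+2\gamma)\log2-o(1)>\log2.
$$

Since $F\le\log2$, (20) then gives $F((1-\gamma)\nu)\to0$, a contradiction. ∎

### B. Proof of Corollary 2

For a single degree, $\alpha_{\rm loc}$ is the larger of $\log m/(d\,\mathbb Eb)$ and a number at most $1/(e\,\mathbb Eb)<\alpha_{\rm cap}$. Case (a) applies along subsequences with $d$ bounded, and case (b) along subsequences with $d\to\infty$.

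Now suppose that all degrees are at most $D=o(\log m)$. For $R\le D$, we have $\min\{d,R\}\ge dR/D$, so the ratio in (8) is at most $D/(e\,\mathbb E[db])$. For $R\ge D$, the ratio is $\log R/\mathbb E[db]$. Hence $\alpha_{\rm loc}=\log m/\mathbb E[db]$ for large $m$, and case (a) applies. ∎

### C. The Example in Remark 4

For fixed $\alpha$, (20) gives $F(\alpha P)\to(e^{-\alpha/2}-\alpha/2)^+\log2$. Thus $\liminf\alpha^*\ge\alpha_0$.

Suppose that $\alpha>\alpha_0$ and $F(\alpha P)>1/m$ along a subsequence. Since $\Lambda_{\alpha P}(R)\ge\frac\alpha2\min\{R,\lfloor\sqrt m\rfloor\}$, the $R$ of Lemma 5 is bounded. Then $F((1-\gamma)\alpha P)$ stays away from zero, which is false for small $\gamma$. ∎

### D. Proof of Proposition 1

Put $\bar b=\frac12(b(1/4)+b(3/4))$. By Corollary 2, $n^*\sim m\log m/(\bar b\,\mathbb Ed)$ w.h.p. over the biases.

Call a query *lone* if its worker answers no other query. For $\eta\le1$, the ratio $n/w$ is bounded. Hence a query is lone with probability $f=f_m\ge f_0$, where $f_0>0$ does not depend on $\eta$. By bounded differences, the number of lone queries is $fn+o(n)$ w.h.p.

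Reveal the biases of all workers except those with a lone query. The lone answers are then independent with bias $1/2$. The sum of the squared worker loads has expectation $O(n)$. By Chebyshev's inequality, the other queries therefore split equally between biases $1/4$ and $3/4$, up to $o(n)$. The query sets are independent of the workers.

W.h.p., these data can thus be embedded in a sample of $(1+2\eta)n^*$ queries with degree law $\Phi$ and independent known biases $1/2,1/4,3/4$, taken with probabilities $f,\frac{1-f}2,\frac{1-f}2$. Any $o(n)$ further random queries are absorbed by changing this profile by mass $o(1)$.

For this profile, $\mathbb Eb\le\bar b-f_0(\bar b-b(1/2))+o(1)$, and $\bar b>b(1/2)$ by strict convexity. By Corollary 2, its threshold is at least $(1+4\eta)n^*$ if $\eta$ is small. The converse in Theorem 1 completes the proof. ∎
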